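# Rational maps with no iterate arising from the mating operation

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Meyer, every postcritically finite rational map whose Julia set is the sphere has an iterate which is a mating of polynomials. Such maps are dense in the support of the bifurcation measure. We show that, in every degree, a Baire generic map of this support has Julia set the sphere but has no iterate which is a mating. More generally, none of its iterates has an invariant Peano curve that can be approximated by Jordan curves. For curves of this kind, this answers a question of Meyer in the negative. The obstruction is a parity condition, which appears when each of two critical orbits passes close to the other critical point.

**Contents.** 1. Introduction. 2. Peano equators of typical maps. 3. Secants and signs. 4. The parity obstruction. 5. Open questions.

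## 1. Introduction

Douady and Hubbard introduced mating in order to describe rational maps in terms of polynomials. A basic problem is to decide how far this description reaches; see [B+] for a survey.

Much of the evidence says that it reaches a long way. Any two postcritically finite quadratic polynomials outside conjugate limbs can be mated [Ta], and the number of hyperbolic pairs is comparable with the number of hyperbolic components of the corresponding type [KR]. Sharland [Sh] proved that every bicritical map with a fixed cluster point is a mating, as is every quadratic map with a period two cluster cycle. One map can even be a mating in arbitrarily many ways [Re, Ju]. In the other direction, Wittner [Wi] found a quadratic map with two superattracting cycles which is not a mating, and Kameyama [Ka] found an obstruction to parametrising certain Julia sets by the circle. These negative results concern maps with non-empty Fatou set.

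When the Fatou set is empty, the main general result is due to Meyer. If $f$ is postcritically finite and its Julia set is the sphere, then every high iterate of $f$ has an invariant Peano curve [Me1] and is a mating [Me2]. Meyer asked whether the first statement holds for all rational maps whose Julia set is the sphere [Me1, Open Problem 1]. Sphere-filling curves of a related kind have recently been studied by Calegari and Loukidou [CL].

In this paper we show that a generic limit of the maps in Meyer's theorem has no iterate which is a mating, and no invariant curve of the kind he constructs. As far as we know, these are the first rational maps with empty Fatou set shown to have either property.

### 1.1. Definitions

Let $\mathrm{Rat}_d$ be the space of rational maps of degree $d\ge2$. Throughout, $F=f^n$ is an iterate of $f\in\mathrm{Rat}_d$, and $D=d^n$. A point is *postcritical* if it equals $f^j(c)$ for some critical point $c$ and some $j\ge1$. A *pullback* of a set $B$ is a component of $F^{-j}(B)$ for some $j\ge0$. Distances on $\widehat{\mathbb C}$ are spherical.

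**Definition 1.1.** A *Peano equator* for $F$ is a continuous surjection $\gamma\colon\mathbb R/\mathbb Z\to\widehat{\mathbb C}$ which satisfies $\gamma(Dt)=F(\gamma(t))$ and is a uniform limit of parametrised Jordan curves.

We refer to the parameter of a curve as time. The *passages* of a point are the times at which the curve visits it. If a point has exactly one passage, we call both the point and that time *solitary*.

A Peano equator for $F$ is also one for every iterate of $F$. It remains one if time is translated by a fixed point of $t\mapsto Dt$.

### 1.2. Matings

Let $P$ and $Q$ be monic polynomials of degree $D$ with connected and locally connected Julia sets. Add a circle of angles at infinity to each plane, and glue the angle $t$ of the first to the angle $-t$ of the second. This gives a sphere $S$ with equator $\mathbb R/\mathbb Z$, on which $P$ and $Q$ together define the formal mating. *Ray equivalence* is the smallest equivalence relation on $S$ for which the closure of each external ray lies in one class.

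We say that $F$ is a *mating* if, for some $P$ and $Q$, there is a continuous surjection $h\colon S\to\widehat{\mathbb C}$ whose fibres are the ray classes and which semiconjugates the formal mating to $F$. We ask for no further regularity, so both topological and geometric matings are included. The restriction $\gamma$ of $h$ to the equator is the *curve of the mating*.

**Lemma 1.2.** *The curve of a mating is a uniform limit of Jordan curves, and its image is completely invariant under $F$. If $J(F)=\widehat{\mathbb C}$, it is a Peano equator.*

*Proof.* By Youngs' theorem [Yo], a continuous surjection between spheres with connected fibres is a uniform limit of homeomorphisms. This gives the first claim. The set $h^{-1}(\gamma(\mathbb R/\mathbb Z))$ is the union of the closed rays, which is completely invariant. Finally, if $J(F)=\widehat{\mathbb C}$ then every backward orbit is dense, so $\gamma$ is onto. ∎

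### 1.3. The bifurcation measure

Bassanelli and Berteloot [BB] defined the bifurcation measure on the moduli space of rational maps of degree $d$. It gives no mass to proper analytic subsets. Let $\mathcal B\subset\mathrm{Rat}_d$ be the set of maps whose conjugacy class lies in its support. This set is closed, and so is a Baire space. It has positive Lebesgue measure [AGMV].

We call a map *Misiurewicz* if it is postcritically finite, its critical points are simple, none of them is postcritical, and it is not a flexible Lattès map. The Julia set of such a map is the sphere, and all its cycles are repelling.

**Theorem 1.3** (Buff–Epstein [BE])**.** *The set $\mathcal B$ is the closure of the set of Misiurewicz maps. Let $f_*$ be Misiurewicz, with critical points $c_1,\dots,c_{2d-2}$, and suppose each $y_i=f_*^{l_i}(c_i)$ is periodic. Continue the points $c_i$ and $y_i$ holomorphically. Then, in local charts, the map $f\mapsto\big(f^{l_i}(c_i)-y_i\big)_i$ is a submersion at $f_*$.*

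**Lemma 1.4.** *The maps with the following properties form a residual subset of $\mathcal B$. We call them typical.*

1. *The Julia set is the sphere and all cycles are repelling.*
2. *The critical points are simple, and their orbits are infinite and pairwise disjoint.*
3. *For each $n$ and each $\varepsilon>0$, there are $\delta>0$ and a neighbourhood of $f$ in which, for the $n$th iterate, all pullbacks of discs of radius $\delta$ have diameter less than $\varepsilon$.*

*Proof.* Having a repelling periodic point in a given open set is an open condition, and so is having only repelling cycles up to a given period. Misiurewicz maps satisfy all these conditions, which gives (1). Property (2) fails only on a countable union of proper analytic sets.

For (3), let $f$ be Misiurewicz. By Mañé's theorem [Ma], there are $\delta$ and $m$ such that, for every closed disc $B$ of radius $\delta$, the components of $F^{-j}(B)$ have diameter less than $\varepsilon$ for $j\le m$ and less than $\delta$ for $j=m$. By compactness this persists for nearby maps. By induction it gives the bound $\varepsilon$ for all $j$. So for fixed $n$ and $\varepsilon$, property (3) holds on an open dense subset of $\mathcal B$. ∎

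Let $\mu$ be the measure of maximal entropy of $f$. It has no atoms, and $\mu(F(V))=D\mu(V)$ whenever $F$ is injective on $V$ [Ly]. We need the following standard fact; see [BD].

**Theorem 1.5.** *For almost every backward orbit $(z_{-k})$ in the natural extension of $\mu$, there is a disc around $z_0$ on which all the inverse branches $z_0\mapsto z_{-k}$ are defined and univalent. The diameters of their images tend to zero.*

### 1.4. Main results

Fix any degree $d\ge2$.

**Theorem A.** *For a residual set of maps $f\in\mathcal B$, the Julia set of $f$ is the sphere and no iterate $f^n$, $n\ge1$, is a mating.*

By Lemma 1.2, this is a consequence of the following stronger statement.

**Theorem B.** *For a residual set of maps $f\in\mathcal B$, the Julia set of $f$ is the sphere and no iterate of $f$ has a Peano equator.*

The curves constructed by Meyer are Peano equators, so his theorem does not extend in that form to all maps with empty Fatou set. We do not rule out invariant Peano curves which cannot be approximated by Jordan curves.

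There is also a consequence for all matings, including the hyperbolic and postcritically finite ones.

**Theorem C.** *Fix $n$ and a modulus of continuity. Let $X\subset\mathrm{Rat}_d$ be the set of maps whose $n$th iterate is a mating whose curve has this modulus of continuity. Then $\overline X\cap\mathcal B$ is nowhere dense in $\mathcal B$.*

The idea of the proof is as follows. The curve passes twice through a critical point, and the two strands touch either on their left sides or on their right sides. Take a critical point of each kind, and perturb the map so that the orbit of each passes very close to the other. Each orbit must then lie on one of two strands, which gives two unknowns $b_+,b_-\in\{0,1\}$. For a suitable perturbation, each of the two returns prescribes the parity of $b_++b_-$, and we can make the two prescriptions disagree.

The parities also depend on how much the curve twists, which we do not know. We show that this dependence is through a single number with finitely many possible values, and we eliminate these values one at a time.

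The twisting is measured by the secant argument of Hopf [Ho]. The perturbations use the familiar rescaling at Misiurewicz parameters, as in [Mc, BE].

## 2. Peano equators of typical maps

Our goal in this section is to divide the Peano equators of typical maps into countably many families with good compactness properties.

### 2.1. Solitary points

In this subsection $f$ is typical and $\gamma$ is a Peano equator for $F$. No preperiodic point of $f$ is postcritical. Note also that $\gamma$ is not constant on any interval.

**Lemma 2.1.** *The curve $\gamma$ carries Lebesgue measure to $\mu$. Almost every point has finitely many passages. If $A$ is a compact set of times of measure zero, then $\mu(\gamma(A))=0$.*

*Proof.* The measure $\mu$ lifts to an invariant measure on the circle. The lift has entropy at least $\log D$, so it is Lebesgue measure.

Fix $\varepsilon>0$. For $\delta>0$, let $G_k$ be the set of points $z$ such that $F^k$ maps a neighbourhood $V_z$ of $z$ univalently onto the disc of radius $\delta$ about $F^k(z)$. By Theorem 1.5 and invariance, we can choose $\delta$ so that $\mu(G_k)>1-\varepsilon$ for all $k$. We have $\mu(V_z)\le D^{-k}$.

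Choose $q$ so that intervals of length $D^{-q}$ have images of diameter less than $\delta$. Divide the circle into intervals of length $D^{-k-q}$. If one of them contains a passage of $z\in G_k$, then its image lies in $V_z$. So at most $D^q$ of them contain passages of $z$. The points lying in infinitely many $G_k$ therefore have finitely many passages, and they have measure at least $1-\varepsilon$.

Finally, $A$ meets only $o(D^k)$ of the intervals, so $\mu(\gamma(A))\le\varepsilon+o(1)$. ∎

**Lemma 2.2.** *There is no $t_1$ such that $\gamma(t_1+t)=\gamma(t_1-t)$ for all $t$.*

*Proof.* The set of such $t_1$ is finite, since $\gamma$ is not constant, and it is forward invariant. Suppose it is non-empty. After passing to an iterate and translating time, we may assume that $\gamma$ is even. Then $y=\gamma(0)$ is a repelling fixed point.

Let $B_0$ be a small linearising disc at $y$, and let $B_j$ be its $j$th pullback containing $y$. Then $\mu(B_j)=D^{-j}\mu(B_0)$. There is also a small $a>0$ such that $\gamma(t)\in B_j$ for $|t|\le aD^{-j}$.

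Since $y$ is not postcritical, $B_j$ contains no critical value of $F^l$, where $l=l(j)\to\infty$. Let $m_k$ be the number of components of $F^{-k}(B_j)$ on which $F^k$ is univalent. Then $m_l=D^l$ and $m_{k+1}\ge D(m_k-2D+2)$. Hence $m_k\ge(1-2D^{1-l})D^k$. We can therefore fix $j$ so that, for every $k$, the remaining components have total measure less than $aD^{-j}$.

The times $(p+t)/D^k$ with $p\in\mathbb Z$ and $0<|t|\le aD^{-j}$ have total measure $2aD^{-j}$. At least half of them are mapped into univalent components, and for these
$$\gamma\big((p+t)/D^k\big)=\gamma\big((p-t)/D^k\big).$$
A set of times of positive measure has this property for infinitely many $k$. The corresponding points have infinitely many passages, contrary to Lemma 2.1. ∎

The next result is an analogue of the theorem of Zdunik and Smirnov on biaccessible points [Zd, Sm].

**Proposition 2.3.** *Almost every point is solitary.*

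*Proof.* Let $\gamma_i\to\gamma$ be Jordan curves. Let $d_i^+(s,t)$ be the least diameter of a continuum containing $\gamma_i(s)$ and $\gamma_i(t)$ in the closed disc to the left of $\gamma_i$. Define $d_i^-$ similarly on the right. These metrics are equicontinuous, so we may assume they converge to pseudometrics $d^\pm$.

Call a pair of distinct times a *leaf* of sign $\pm$ if $d^\pm$ vanishes on it. The two ends of a leaf have the same image under $\gamma$. If two leaves of the same sign are linked on the circle, the corresponding continua meet, so the pseudometric vanishes on all four ends.

First we claim that the passages of a non-solitary point include the ends of a leaf. The set of passages is compact and totally disconnected, so it splits into two disjoint non-empty compact sets. Take $s$ in one and $t$ in the other. For large $i$, the geodesic segment from $\gamma_i(s)$ to $\gamma_i(t)$ meets $\gamma_i$ only at times close to these sets. So some subsegment has one end of each kind and is otherwise disjoint from $\gamma_i$. Its ends give a leaf in the limit.

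Now fix a sign and disjoint closed arcs $I,I'$. Let $A\subset I$ be the compact set of ends of leaves of that sign from $I$ to $I'$. For $s\in A$, let $\phi(s)$ be its last partner in $I'$. By the remark on linked leaves, $\phi$ is non-increasing. Extend it monotonically to $I$.

Suppose $A$ has positive measure. Choose a density point $t_0$ of $A$ at which $\phi$ has a derivative $-c\le0$. Given $t\in\mathbb R$, choose $t_k\to t$ with $t_0+D^{-k}t_k\in A$. Applying $F^k$ to the identity $\gamma=\gamma\circ\phi$ on $A$ gives
$$\gamma(D^kt_0+t_k)=\gamma\big(D^k\phi(t_0)-ct_k+o(1)\big).$$
Passing to a subsequence which does not depend on $t$, we get $\gamma(a+t)=\gamma(a'-ct)$ for all $t$. Comparing least periods shows that $c=1$. This contradicts Lemma 2.2.

So $A$ is null, and $\mu(\gamma(A))=0$ by Lemma 2.1. Countably many sets $\gamma(A)$ cover the non-solitary points. ∎

**Corollary 2.4.** *The curve $\gamma$ has the following lifting property.*

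> (L) *For every $t$, the points $\gamma((t+i)/D)$, $0\le i<D$, are the preimages of $\gamma(t)$ under $F$, listed with multiplicity.*

*Proof.* Take a solitary point which is not postcritical. Each of its $D^k$ preimages under $F^k$ has a passage, and only $D^k$ times are available. So all these preimages are solitary, and (L) holds at their times. These times are dense, and (L) is a closed condition on $t$. ∎

Property (L) passes to iterates. It implies that the number of passages of $z$ is the number of passages of $F(z)$ multiplied by the local degree at $z$.

**Proposition 2.5.** *There is a cycle of $f$ consisting of solitary points.*

*Proof.* We begin with an observation. Let $z=\gamma(t_0)$ be solitary, and let $V$ be a topological disc containing $z$. Choose an interval $I$ around $t_0$ with $\gamma(I)\subset V$, and a neighbourhood $B$ of $z$ with $\gamma^{-1}(B)\subset I$. Suppose a branch $g$ of $F^{-k}$, $k\geq1$, is defined on $V$ and has a fixed point $y\in B$. Then $y$ is solitary.

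Indeed, by (L) there is a branch $\iota$ of $t\mapsto t/D^k$ on $I$ with $\gamma\circ\iota=g\circ\gamma$. If $t$ is a passage of $y$, then by (L) again $\iota(t)$ is the only passage of $y$ lying over $t$. So the set of passages of $y$ equals its image under the contraction $\iota$, and is a single point.

Now choose a backward orbit $(z_{-j})$ of $f$ as in Theorem 1.5, with branches $g_j$ defined on a disc $V$. We may assume that all its points are solitary and that $z_{-nk}\to z_0$ along a subsequence. For large $k$ in this subsequence, $g_{nk}$ has a fixed point $y$ close to $z_0$.

For $0\le j<n$, the point $g_j(y)$ lies in the cycle of $y$, is close to $z_{-j}$, and is fixed by the branch $g_jg_{nk}g_j^{-1}$ on $g_j(V)$. So these $n$ points are solitary. Every point of the cycle is an image of one of them under an iterate of $F$, and so is solitary too. ∎

### 2.2. Frames

Let $y$ be a repelling fixed point of $F$ with multiplier $\lambda$, and let $Y$ be its cycle under $f$. The *Poincaré function* $\Psi\colon\mathbb C\to\widehat{\mathbb C}$ satisfies
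$$\Psi(0)=y,\qquad\Psi(\lambda w)=F(\Psi(w)).$$
We normalise it by $\Psi'(0)=1$ in a fixed chart, so that it depends holomorphically on $f$. Its critical values are postcritical, and it is onto when $J(f)=\widehat{\mathbb C}$. We write $\Psi^{-1}$ for the local inverse taking $y$ to $0$.

We call $f$ *good* if it is Misiurewicz and every critical orbit meets $Y$.

**Definition 2.6.** A *frame* consists of an integer $n\geq1$, positive rationals $\eta$ and $r$, a ball $W$ from a fixed countable base of $\mathrm{Rat}_d$, and a repelling fixed point $y$ of $F=f^n$ depending holomorphically on $f\in W$. We require the following.

- (W1) On $W$ the critical points of $f$ are simple, and there is a holomorphic function $\xi_0\ne0$ with $\Psi(\xi_0)=y$ and $\Psi'(\xi_0)\ne0$.
- (W2) If $f\in W$ is good, then every continuum $K$ with $\operatorname{diam}F^k(K)\le\eta$ for all $k\ge0$ is a point.

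For $f\in W$, let $\mathcal S(f)$ be the set of Peano equators for $F$ which satisfy (L), $\gamma(0)=y$, and the following.

- (S1) Intervals of length at most $r$ have images of diameter at most $\eta$.
- (S2) If $\gamma(s)$ and $\gamma(t)$ are both at distance less than $r$ from the same point of $Y$, then $s$ and $t$ are at most $1/(2D)$ apart.

There are only countably many frames. The conditions defining $\mathcal S(f)$ are preserved under uniform limits of pairs $(f,\gamma)$ with $f\in W$.

Condition (S2) forces each point of $Y$ to be solitary. Indeed, its passages form a forward invariant set on which all distances are multiplied by $D$. By (L), *every postcritical point of a good map is solitary for every $\gamma\in\mathcal S(f)$.*

**Lemma 2.7.** *If $f$ is typical and some iterate of $f$ has a Peano equator, then there is a frame with $f\in W$ and $\mathcal S(f)\neq\varnothing$.*

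*Proof.* Take the cycle $Y$ from Proposition 2.5 and choose $y\in Y$. Pass to an iterate $F$ which fixes $y$, and translate time so that $\gamma(0)=y$. Since $y$ is not postcritical, (W1) holds near $f$. By Lemma 1.4 we can choose $W$ and small numbers $\varepsilon>6\eta>0$ such that, throughout $W$:

- $F$ maps each disc of radius $\varepsilon$ into a hemisphere;
- every $F$-orbit staying within $\varepsilon$ of $Y$ lies in $Y$;
- all pullbacks of discs of radius $3\eta$ have diameter less than $\varepsilon$.

The pullbacks of an open disc of radius $3\eta$ are then simply connected. Otherwise, the first pullback with a hole would have a small hole whose image covers the complement of a small disc.

To prove (W2), take a good map in $W$ and a continuum $K$ as in that condition. If $F^k(K)$ is within $\varepsilon$ of $Y$ for all large $k$, then $K$ is a point.

Otherwise there is a disc $B$ of radius $3\eta$, disjoint from $Y$, whose concentric disc of radius $2\eta$ contains $F^k(K)$ for infinitely many $k$. Choose $l$ so that $F^l$ maps the postcritical set into $Y$. The components of $F^{-l}(B)$ are simply connected and contain no postcritical point. So all inverse branches of iterates are defined on them. These branches form a normal family, and their limits are constant because the Julia set is the sphere. Hence $K$ is a point.

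Finally, (S1) and (S2) hold for our curve when $r$ is small. ∎

From now on we fix a frame.

**Lemma 2.8.** *Suppose that $f_j\to f$ in $W$, that $f$ is good, and that $\gamma_j\in\mathcal S(f_j)$. Then a subsequence of $(\gamma_j)$ converges uniformly to an element of $\mathcal S(f)$.*

*Proof.* It is enough to prove equicontinuity. If this fails, then along a subsequence there are intervals $I_j$, with lengths tending to zero, such that $\gamma_j(I_j)$ converges to a non-degenerate continuum $K$. For each $k$, the set $F^k(K)$ is the limit of $\gamma_j(D^kI_j)$. By (S1) it has diameter at most $\eta$. This contradicts (W2). ∎

**Lemma 2.9.** *Let $j_1,\dots,j_{2d-2}$ be positive integers. The good maps for which there is a $k$ with $F^k(f^{j_i}(c_i))=y$ for all $i$ are dense in $\mathcal B\cap W$.*

*Proof.* Let $f_*\in W$ be Misiurewicz. Choose $l_i\ge j_i$, with $l_i\equiv j_i \pmod n$, so that $y_i=f_*^{l_i}(c_i)$ is periodic. Let $q$ be a common multiple of $n$ and the periods. Let $\Phi_i$ be a linearising coordinate for $f^q$ on a small neighbourhood of $y_i$, with multiplier $\lambda_i$.

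For large $j$, the point $\Psi(\lambda^{-j}\xi_0)$ is not postcritical for $f_*$, and it reaches $y$ without meeting a critical point. Its iterated preimages under $F$ are dense and have the same properties. Choose one, $a_i$, in the domain of $\Phi_i$, and continue it holomorphically.

By Theorem 1.3, the functions $e_i=\Phi_i(f^{l_i}(c_i))$ are coordinates on a submanifold through $f_*$. Consider the system
$$e_i=\lambda_i^{-N}\Phi_i(a_i).$$
For large $N$ its right side is a contraction of a small polydisc, so it has a solution, which tends to $f_*$ as $N\to\infty$. For this map each $f^{j_i}(c_i)$ reaches $y$ under $F$, and no critical point is postcritical. There are more than four postcritical points, so it is not a Lattès map. ∎

## 3. Secants and signs

In this section $f\in W$ and $\gamma\in\mathcal S(f)$. We attach a sign to each critical point of a good map, and show that both signs occur.

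### 3.1. The secant function

We lift $\gamma$ to a curve $L\colon\mathbb R\to\mathbb C$ by setting $L(t)=\lambda^j\Psi^{-1}(\gamma(t/D^j))$ for large $j$. Then
$$\Psi\circ L=\gamma,\qquad L(Dt)=\lambda L(t).$$
The curve $L$ vanishes only at $0$, and so $L(t)\to\infty$ as $|t|\to\infty$.

All passages of $\gamma$ through points near $y$ are near $0$. So property (L) for $F^j$, applied at $\Psi(\lambda^{-j}w)$ with $j$ large, gives the following.

> (L′) If $\gamma(\theta)=\Psi(w)$, then the number of times $s\equiv\theta\pmod 1$ with $L(s)=w$ is the local degree of $\Psi$ at $w$.

For large $j$ the point $\Psi(\lambda^{-j}\xi_0)$ is solitary. It is not postcritical, since a critical orbit which meets $y$ is finite. So all its iterated preimages are solitary. It follows that *the solitary times of the form $p/D^j$, $p\in\mathbb Z$, are dense, both for $\gamma$ and for $L$.*

Let
$$\mathcal O=\{(s,t): s<t,\ L(s)\ne L(t)\}.$$

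**Lemma 3.1.** *The set $\mathcal O$ is connected. So is $\mathcal O\cap(I\times I')$ for intervals $I,I'$ such that $I=I'$ or $I$ lies to the left of $I'$. The function $\arg(L(t)-L(s))$ has a continuous real branch $\Omega(s,t)$ on $\mathcal O$.*

*Proof.* Any point of one of these sets can be moved slightly so that both coordinates are solitary. Two such points $(s,t)$ and $(s',t')$ with $s\le s'$ are joined by two straight segments through $(s,t')$.

On compact intervals, $L$ is a uniform limit of injective arcs $L_i$. The function $L_i(t)-L_i(s)$ does not vanish on the triangle $s<t$, so its winding number along any loop there is zero. For loops in $\mathcal O$ this passes to the limit. ∎

The function $\Omega$ is unique up to a constant in $2\pi\mathbb Z$. By connectedness there is a real argument $\alpha=\alpha(\gamma)$ of $\lambda$ such that
$$\Omega(Ds,Dt)=\Omega(s,t)+\alpha. \tag{1}$$

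We record how these objects behave when $f_j\to f$ in $W$ and $\gamma_j\to\gamma$ uniformly, with $\gamma_j\in\mathcal S(f_j)$. The curves $L_j$ converge to $L$ locally uniformly, and they tend to infinity uniformly in $j$. So if $w_j\to w$, the passages of $w_j$ accumulate only at passages of $w$. Since $\mathcal O$ is open and connected, we can choose the constants so that $\Omega_j\to\Omega$ locally uniformly on $\mathcal O$. In particular, $\alpha(\gamma_j)\to\alpha(\gamma)$.

**Lemma 3.2.** *Suppose $u\in\mathbb C$ has exactly two passages $s<s^*$. Then there is $\nu\in\{\pi,-\pi\}$ such that*
$$\begin{aligned}
\Omega(t,s)&=\Omega(t,s^*) &&\text{for } t<s,\\
\Omega(t,s^*)&=\Omega(s,t)+\nu &&\text{for } s<t<s^*,\\
\Omega(s,t)&=\Omega(s^*,t) &&\text{for } t>s^*.
\end{aligned}$$

We call $\nu$ the *sign* of $u$.

*Proof.* In each line, the difference of the two values of $\Omega$ is continuous in $t$ and lies in $\pi\mathbb Z$. So it is constant. In the first and last lines it tends to zero as $|t|\to\infty$.

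For the middle line, approximate $L$ by injective arcs $L_i$. As in Proposition 2.3, there are $s_i\to s$ and $s_i^*\to s^*$ such that $L_i|[s_i,s_i^*]$ and the segment joining its ends form a Jordan curve. For a Jordan curve with parameter period $\ell$, a continuous argument $\Theta$ of the secant satisfies
$$\Theta(t,s_i+\ell)=\Theta(s_i,t)\pm\pi.$$
This is clear for a circle and is preserved by isotopy. The segment shrinks to a point, so the claim follows in the limit. ∎

### 3.2. The curve near a critical point

Let $u$ be a simple critical point of $\Psi$ with exactly two passages $s<s^*$, and let $\nu$ be its sign. By (L′), the difference $s^*-s$ is an integer.

Let $\chi$ be a conformal coordinate on a disc $U$ about $u$, with $\chi(u)=0$, such that $\Psi$ is a univalent function of $\chi^2$. Choose $t_0<1/2$ so that $L(s+t)$ and $L(s^*+t)$ lie in $U$ for $|t|\le t_0$. Put
$$\rho(t)=\chi(L(s+t)).$$
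Then $\rho(t)\ne0$ for $t\ne0$, and (L′) gives $\chi(L(s^*+t))=-\rho(t)$. The curve $\rho(t)^2$ is $\gamma(s+t)$, read in a chart at $\Psi(u)$.

Let $G$ be a continuous argument of the difference quotient of $\chi$ on $U\times U$. It is symmetric. Adding $G(L(t),L(t'))$ to $\Omega(t,t')$ gives the secant function $\Omega^\chi$ in the new coordinate, and Lemma 3.2 holds for it too. For $t,t'\in[-t_0,t_0]$ we write, where these are defined,
$$a(t,t')=\Omega^\chi(s+t,s+t'),\qquad a^*(t,t')=\Omega^\chi(s^*+t,s^*+t'),$$
$$K(t,t')=\Omega^\chi(s+t,s^*+t').$$
Thus $a$ is an argument of $\rho(t')-\rho(t)$, and $K$ is an argument of $-\rho(t)-\rho(t')$.

Let $\omega(t,t')$, for $t<t'$, be any continuous argument of $\rho(t')^2-\rho(t)^2$. One such is $a+K+\pi$. Its domain is connected, by the proof of Lemma 3.1. For $t>0$ put $\omega(t)=\omega(0,t)$ and $b'=0$. For $t<0$ put $\omega(t)=\omega(t,0)$ and $b'=1$.

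**Lemma 3.3.** *The quantity $C=\omega(0,t)-2a(0,t)$ does not depend on $t>0$. Moreover,*
$$\omega-a=K+C-\nu,\qquad \omega-a^*=K+C-2\nu, \tag{2}$$
$$2K(t,t)=\omega(t)-C+(2-b')\nu\qquad(t\neq0). \tag{3}$$

*Proof.* The functions $K(t,t')$ and $K(t',t)$ are arguments of the same function on a connected set, and they agree on the diagonal. So $K$ is symmetric.

Next we show that $K(t,t)=K(t,0)$. Both are arguments of $-\rho(t)$, so their difference is constant on each side of $0$. On either side, let $t$ be the time nearest to $0$ at which $|\rho|$ reaches a given small value. As $t'$ runs from $0$ to $t$, the number $1+\rho(t')/\rho(t)$ stays in the right half plane. Hence the constant is zero.

Lemma 3.2 now gives
$$\begin{aligned}
a(0,t)&=K(t,t)-\nu,\quad a^*(0,t)=K(t,t) &&(t>0),\\
a(t,0)&=K(t,t) &&(t<0).
\end{aligned}$$
By connectedness, $a^*-a$ and $\omega-a-K$ are constant. Evaluating at $(0,t)$ shows that $a^*-a=\nu$, that $C$ is constant, and that $\omega-a-K=C-\nu$. This is (2). Evaluating (2) at $(0,t)$ and at $(t,0)$ gives (3). ∎

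### 3.3. Both signs occur

Suppose now that $f$ is good, and let $x$ be a critical point of $F$. It is simple and not postcritical. Choose $w$ with $\Psi(w)=x$. Then $u=\lambda w$ is a simple critical point of $\Psi$, and $\Psi(u)=F(x)$ is solitary. So $u$ has exactly two passages. We fix one such $u$ for each $x$, and give $x$ its sign.

**Lemma 3.4.** *The critical points of $F$ do not all have the same sign.*

*Proof.* Suppose that all signs are $\pi$. The other case is the same with left and right exchanged.

Let $\gamma_i\to\gamma$ be Jordan curves. After composing with homeomorphisms tending to the identity, we may assume that each critical value $v=\gamma(\theta)$ of $F$ lies strictly to the left of $\gamma_i$. We may also assume that $v$ is joined to $\gamma_i(\theta)$ by an arc on the left whose diameter tends to zero.

Let $x$ be a critical point over $v$, and use the notation of Section 3.2. In the chart at $v$, the change of argument of $\gamma_i$ about $v$ along $[\theta-t_0,\theta+t_0]$ tends to
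$$\omega(0,t_0)-\omega(-t_0,0)+\pi.$$
Indeed, the corresponding formula for $\gamma_i$ is exact once we correct it by the angles which the short arc subtends at the points $\gamma_i(\theta\pm t_0)$. That formula holds when the curve and the arc are straight, and it is preserved by isotopy.

By (3), this limit equals $2K(t_0,t_0)-2K(-t_0,-t_0)$. So the square root of $\gamma_i$ which starts near $\rho(-t_0)$ ends near $\rho(t_0)$, and not near $-\rho(t_0)$. In other words, a lift of $\gamma_i$ under $F$ which approaches $x$ along $\gamma$ also leaves along $\gamma$. Away from the critical points, lifts follow $\gamma$ by continuity.

Take $t_1$ such that $\gamma(Dt_1)$ is not a critical value. We have shown that, for large $i$, the lift of $\gamma_i$ starting near $\gamma(t_1)$ ends near $\gamma(t_1+1/D)$. These points are distinct by (L). But the closed disc to the right of $\gamma_i$ contains no critical value, so every lift of $\gamma_i$ is closed. This is a contradiction. ∎

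**Definition 3.5.** A *marking* $\mathfrak m$ consists of a basic ball $W'\subset W$, two distinct critical points $c_\pm$ of $f$, integers $j_\pm\ge1$, and holomorphic functions $u_\pm,\xi_\pm$ on $W'$ such that:

- $u_\pm$ is a simple critical point of $\Psi$, and $\Psi(u_\pm)=v_\pm:=f^{j_\pm}(c_\pm)$;
- $\Psi(\xi_\pm)=y$ and $\Psi'(\xi_\pm)\neq0$.

For $f\in W'$, let $\mathcal S_{\mathfrak m}(f)$ be the set of $\gamma\in\mathcal S(f)$ for which there are times $s_\pm<p_\pm<s^*_\pm$ with
$$L(s_\pm)=L(s_\pm^*)=u_\pm,\qquad L(p_\pm)=\xi_\pm,\qquad \Omega(p_\pm,s_\pm^*)-\Omega(s_\pm,p_\pm)=\pm\pi. \tag{4}$$

There are countably many markings. By (L′), the time $p_\pm$ is an integer and is the only passage of $\xi_\pm$. Since $\xi_\pm\ne u_\pm$, condition (4) is preserved under limits in $W'$.

**Proposition 3.6.** *Every good map has a neighbourhood in which each $\gamma\in\mathcal S(f)$ belongs to $\mathcal S_{\mathfrak m}(f)$ for some marking $\mathfrak m$.*

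*Proof.* First let $f$ be good. The orbit of each critical point of $F$ contains exactly one critical point of $f$, and all $2d-2\geq 2$ critical points of $f$ arise in this way. By Lemma 3.4, we can therefore find critical points of $F$ with signs $\pi$ and $-\pi$ which belong to different critical points $c_\pm$ of $f$. Let $u_\pm$ be the corresponding critical points of $\Psi$.

Between the two passages of $u_\pm$, choose a solitary time $p_\pm/D^j$ with $p_\pm\in\mathbb Z$. Replace $u_\pm$ by $\lambda^ju_\pm$. This is again a simple critical point of $\Psi$, and it has the same sign by (1). Put $\xi_\pm=L(p_\pm)$. It is not critical, by (L′). Continuing these points holomorphically gives a marking with $\gamma\in\mathcal S_{\mathfrak m}(f)$.

By Lemma 2.8, it remains to show that if $(f_i,\gamma_i)\to(f,\gamma)$ with $\gamma_i\in\mathcal S(f_i)$, then $\gamma_i\in\mathcal S_{\mathfrak m}(f_i)$ for large $i$. By (L′), the point $u_\pm(f_i)$ has two passages differing by a non-zero integer. These must converge to $s_\pm$ and $s_\pm^*$. The point $L_i(p_\pm)$ is a solution of $\Psi=y$ close to $\xi_\pm(f_i)$, so the two are equal. Finally, the difference in (4) is an odd multiple of $\pi$ converging to $\pm\pi$. ∎

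## 4. The parity obstruction

Fix a marking $\mathfrak m$, and write $\nu_\pm=\pm\pi$. We call a pair $(f,k)$ *aligned* if $f\in W'$ is good and $F^k(v_+)=F^k(v_-)=y$. By Lemma 2.9, the maps occurring in aligned pairs are dense in $\mathcal B\cap W'$.

### 4.1. The twisting number

Let $s$ be isolated among the passages of $w=L(s)$. A *transition* at $s$ is a non-constant holomorphic germ $R$ at $w$ such that, for some time $\tau$ and some $j\ge0$,
$$R(L(s+t))=L(\tau+D^jt)\quad\text{for all small }t.$$
If $R$ has local degree $m$, we define
$$[R,s]=\lim_{t\downarrow0}\big(\Omega(\tau,\tau+D^jt)-m\,\Omega(s,s+t)\big).$$
The expression in brackets is a continuous argument of $(R(z)-R(w))/(z-w)^m$ at $z=L(s+t)$. So the limit exists, and it is a real argument of the leading Taylor coefficient of $R-R(w)$.

If $R'$ is a transition of degree one at $\tau$, then
$$[R'\circ R,s]=[R',\tau]+[R,s]. \tag{5}$$
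By (1), multiplication by $\lambda$ is a transition with value $\alpha$.

Let $(f,k)$ be aligned and let $\gamma\in\mathcal S_{\mathfrak m}(f)$. Define
$$T_\pm=\Psi^{-1}\circ F^k\circ\Psi\ \text{ near }u_\pm,\qquad S_\pm=\Psi^{-1}\circ\Psi\ \text{ near }\xi_\pm.$$
Then $T_\pm$ is a transition of degree two at both $s_\pm$ and $s_\pm^*$. We denote its leading coefficient by $\kappa_\pm$. The germ $S_\pm$ is a transition of degree one at $p_\pm$.

**Definition 4.1.** The *twisting number* of $\gamma$ is
$$\Sigma_k(\gamma)=\sum_\pm\Big([T_\pm,s_\pm]+2[S_\pm,p_\pm]+\Omega(s_\pm,p_\pm)\Big).$$

It does not depend on the additive constant in $\Omega$. It is a real argument of the number
$$\Pi(f,k)=\prod_\pm\kappa_\pm\,S_\pm'(\xi_\pm)^2\,(\xi_\pm-u_\pm),$$
which does not depend on $\gamma$.

The germs $T_\pm$ and $S_\pm$ continue holomorphically to all maps near $f$, with the same $k$, although $T_\pm(u_\pm)$ need no longer be $0$. For good maps near $f$, the point $u_\pm$ still has exactly two passages. So $\Sigma_k$ is defined for their curves as well.

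**Lemma 4.2.** *Let $(f,k)$ be aligned. Suppose the maps $f_j\to f$ are good, that $\gamma_j\in\mathcal S_{\mathfrak m}(f_j)$, and that $\gamma_j\to\gamma$. Then $\Sigma_k(\gamma_j)\to\Sigma_k(\gamma)$.*

*Proof.* All the times involved converge, and $\Omega_j\to\Omega$. Each $[R,s]$ can be computed from the value of its defining expression at one small fixed $t>0$. To do so, we correct this value by a continuous argument of $(R(z)-R(w))/(z-w)^m$ on a fixed disc containing $L([s,s+t])$. Both the value and the correction converge. ∎

For an aligned pair, let
$$\mathcal A(f,k)=\big\{(\alpha(\gamma),\Sigma_k(\gamma)):\gamma\in\mathcal S_{\mathfrak m}(f)\big\}.$$
This set is compact, by Lemmas 2.8 and 4.2. Its coordinates are arguments of the fixed numbers $\lambda$ and $\Pi(f,k)$. Hence it is *finite*.

### 4.2. A double return

Let $(f_0,k)$ be aligned. By Theorem 1.3, there is a complex surface through $f_0$ on which the critical points other than $c_\pm$ keep their relations with $Y$, and on which
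$$e_\pm=T_\pm(u_\pm)=\Psi^{-1}(F^k(v_\pm))$$
are local coordinates. On this surface, $\lambda$, $u_\pm$, $\xi_\pm$ and $T_\pm$ depend holomorphically on $(e_+,e_-)$. Fix a branch of $\lambda^{1/2}$.

**Lemma 4.3.** *There are aligned pairs $(f_N^\sigma,2k+2N)$, for $\sigma\in\{1,-1\}$ and all large $N$, such that $f_N^\sigma\to f_0$. For these maps,*
$$0\neq\lambda^Ne_\pm-u_\mp\to0,\qquad \lambda^NT_\mp(\lambda^Ne_\pm)=\xi_\pm. \tag{6}$$
*Moreover, there is $c\neq0$ such that*
$$\lambda^{-3N}\,\Pi(f_N^\sigma,2k+2N)\to\sigma c. \tag{7}$$
*Here $\lambda$ is the multiplier for $f_N^\sigma$.*

*Proof.* Let $(Z_+,Z_-)$ range over a large polydisc. For large $N$, the system
$$e_\pm=\lambda^{-N}\big(u_\mp+\lambda^{-N/2}Z_\pm\big)$$
has a unique small solution $(e_+,e_-)$, since its right side is a contraction. The solution is holomorphic in $(Z_+,Z_-)$ and tends uniformly to zero. For the corresponding map,
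$$\lambda^NT_\mp(\lambda^Ne_\pm)=\lambda^Ne_\mp+\kappa_\mp Z_\pm^2+o(1)=u_\pm+\kappa_\mp Z_\pm^2+o(1).$$
So the equations in (6) converge uniformly to the equations
$$\kappa_\mp Z_\pm^2=\xi_\pm-u_\pm,$$
with coefficients taken at $f_0$. These have four simple solutions, all with non-zero coordinates. Fix one of them, $(Z_+^0,Z_-^0)$. Let $f_N^\sigma$ correspond to the solution of (6) near $(\sigma Z_+^0,Z_-^0)$.

For this map, the germ $\Psi^{-1}\circ F^{2k+2N}\circ\Psi$ at $u_\pm$ is
$$\widetilde T_\pm=S_\pm\circ\lambda^N\circ T_\mp\circ\lambda^N\circ T_\pm, \tag{8}$$
where $\lambda^N$ stands for multiplication. It sends $u_\pm$ to $0$ with local degree two. So $v_\pm$ reaches $y$ without meeting a critical point. The remaining parts of the critical orbits are close to those of $f_0$, and there are more than four postcritical points. So $f_N^\sigma$ is good and the pair is aligned.

The leading coefficient of $\widetilde T_\pm$ is
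$$\big(2\kappa_+\kappa_-S_\pm'(\xi_\pm)Z_\pm+o(1)\big)\lambda^{3N/2}.$$
Multiplying the two coefficients gives (7). ∎

The next proposition is the main calculation of the paper. Note that $\sigma$ does not appear in its formula.

**Proposition 4.4.** *Suppose $\gamma_N\in\mathcal S_{\mathfrak m}(f_N^\sigma)$ and $\gamma_N\to\gamma$ along a subsequence. Then, along this subsequence,*
$$\Sigma_{2k+2N}(\gamma_N)=\tfrac32\,\Sigma_k(\gamma)+3N\alpha(\gamma_N)+o(1).$$

*Proof.* All objects in this proof belong to $(f_N^\sigma,\gamma_N)$. There are times $\tau_\pm\to0$ with $L(\tau_\pm)=e_\pm$ and
$$T_\pm(L(s_\pm+t))=T_\pm(L(s^*_\pm+t))=L(\tau_\pm+D^kt)$$
for $|t|\le t_0$, where $t_0$ does not depend on $N$.

The time $D^N\tau_\pm$ is a passage of $\lambda^Ne_\pm$, and this point tends to $u_\mp$. So the time is within $o(1)$ of either $s_\mp$ or $s^*_\mp$. Put $b_\pm=0$ in the first case and $b_\pm=1$ in the second. Let $t_\pm\neq0$ be $D^N\tau_\pm$ minus the nearby passage. Define
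$$A_\pm=[T_\mp,D^N\tau_\pm].$$

Since $p_\pm$ is the only passage of $\xi_\pm$, equation (6) gives
$$\tau_\mp+D^kt_\pm=p_\pm/D^N.$$
Now $D^N\tau_\mp$ is close to $s_\pm$ or $s^*_\pm$, and $p_\pm$ lies between these two times. Therefore *$t_\pm$ is negative exactly when $b_\mp=1$.*

We apply Lemma 3.3 at $u_\mp$. Choose the coordinate $\chi$ so that $T_\mp=e_\mp+\chi^2$, and take
$$\omega(t,t')=\Omega(\tau_\mp+D^kt,\ \tau_\mp+D^kt').$$
Then $C=[T_\mp,s_\mp]-2G(u_\mp,u_\mp)$. By (2),
$$A_\pm=K(t_\pm,t_\pm)+C-(1+b_\pm)\nu_\mp+G(u_\mp,u_\mp)+o(1).$$
Substituting (3), with $b'=b_\mp$, gives
$$2A_\pm=[T_\mp,s_\mp]+\omega(t_\pm)-(2b_\pm+b_\mp)\nu_\mp+o(1).$$

The number $\omega(t_\pm)$ is the value of $\Omega$ on the times $\tau_\mp$ and $p_\pm/D^N$, taken in increasing order. By (1) and (4),
$$\omega(t_\pm)=\Omega(s_\pm,p_\pm)+b_\mp\nu_\pm-N\alpha+o(1).$$
Since $\nu_\mp=-\nu_\pm$, we obtain
$$2A_\pm=[T_\mp,s_\mp]+\Omega(s_\pm,p_\pm)-N\alpha\pm2\pi(b_++b_-)+o(1). \tag{9}$$
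When we add these two equations, the unknowns $b_\pm$ cancel:
$$A_++A_-=\tfrac12\sum_\pm\big([T_\pm,s_\pm]+\Omega(s_\pm,p_\pm)\big)-N\alpha+o(1).$$

Finally, (5) and (8) give
$$[\widetilde T_\pm,s_\pm]=[T_\pm,s_\pm]+2N\alpha+A_\pm+[S_\pm,p_\pm].$$
Hence
$$\begin{aligned}
\Sigma_{2k+2N}(\gamma_N)&=\Sigma_k(\gamma_N)+4N\alpha+A_++A_-+\sum_\pm[S_\pm,p_\pm]\\
&=\tfrac32\Sigma_k(\gamma_N)+3N\alpha+o(1).
\end{aligned}$$
Lemma 4.2 completes the proof. ∎

**Corollary 4.5.** *If $\mathcal A(f_0,k)$ is non-empty and $N$ is large, then for at least one $\sigma$ the set $\mathcal A(f_N^\sigma,2k+2N)$ has fewer elements than $\mathcal A(f_0,k)$.*

*Proof.* By Lemma 2.8 and Proposition 4.4, if $N$ is large then every $(\alpha',\Sigma')\in\mathcal A(f_N^\sigma,2k+2N)$ has a *parent* $(\alpha,\Sigma)\in\mathcal A(f_0,k)$, by which we mean that
$$|\alpha'-\alpha|<1,\qquad\big|\Sigma'-3N\alpha'-\tfrac32\Sigma\big|<1.$$
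For fixed $N$ and $\sigma$, both $\alpha'$ and $\Sigma'$ are determined modulo $2\pi$. So distinct elements cannot share a parent.

By (7), the number $\Sigma'-3N\alpha'$ is within $o(1)$ of an argument of $\sigma c$. If $(\alpha,\Sigma)$ were a parent for both values of $\sigma$, then $\tfrac32\Sigma$ would be within $1+o(1)$ of an argument of $c$ and of an argument of $-c$. This is impossible, since $2<\pi$. So any given element of $\mathcal A(f_0,k)$ fails to be a parent for one value of $\sigma$. ∎

**Corollary 4.6.** *The set of $f\in\mathcal B\cap W'$ with $\mathcal S_{\mathfrak m}(f)\ne\varnothing$ is nowhere dense in $\mathcal B$.*

*Proof.* Any open subset of $W'$ which meets $\mathcal B$ contains the map of an aligned pair. Applying Corollary 4.5 finitely many times, we find in the same open set an aligned pair $(f,k)$ with $\mathcal A(f,k)=\varnothing$. Then $f\in\mathcal B$ and $\mathcal S_{\mathfrak m}(f)=\varnothing$. By Lemma 2.8, and because (4) is preserved under limits, $\mathcal S_{\mathfrak m}$ is empty throughout a neighbourhood of $f$. ∎

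### 4.3. Proofs of the main theorems

*Proof of Theorem B.* Fix a frame. By Lemma 2.9 and Proposition 3.6, there is an open dense subset of $\mathcal B\cap W$ on which every curve in $\mathcal S(f)$ belongs to some $\mathcal S_{\mathfrak m}(f)$. There are countably many markings. So by Corollary 4.6, the set of $f\in\mathcal B\cap W$ with $\mathcal S(f)\neq\varnothing$ is meagre in $\mathcal B$.

There are countably many frames. So by Lemma 2.7, the typical maps having an iterate with a Peano equator form a meagre set. Typical maps are residual, and their Julia set is the sphere. ∎

*Proof of Theorem A.* This follows from Theorem B and Lemma 1.2. ∎

*Proof of Theorem C.* Suppose that $f_j\in X$ converge to a map $f$ with $J(f)=\widehat{\mathbb C}$. By the Arzelà–Ascoli theorem, we may assume that the curves $\gamma_j$ of the matings converge to a curve $\gamma$.

For large $j$ the map $f_j$ has no exceptional point, so by Lemma 1.2 the image of $\gamma_j$ contains $J(f_j)$. The repelling periodic points of $f$ are dense and persist under perturbation. Hence $\gamma$ is onto, and it is a Peano equator for $f^n$.

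The closed set $\overline X\cap\mathcal B$ therefore misses the dense set given by Theorem B. ∎

## 5. Open questions

Our theorems concern category and say nothing about measure. It is quite possible that matings carry a large share of the bifurcation measure. We also do not know whether there is an open set which meets $\mathcal B$ and contains no matings. Theorem C shows that there is one, provided the curves of matings are equicontinuous near some point of $\mathcal B$. In degree two, a related problem is to decide whether a positive proportion of the hyperbolic components counted in [KR] fail to be matings.

The equations (9) involve the two strands only through the sum $b_++b_-$. So when they are compatible, the parity conditions have two solutions. This suggests that the choice of $\sigma$ which we discarded produces shared matings, and that repeating it could give a rational map which is a mating in infinitely many ways.

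Finally, the approximation by Jordan curves was essential in defining the secant function. It remains open whether every rational map with empty Fatou set has an iterate with an invariant Peano curve, if that curve is allowed to cross itself.
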